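# Exactly linear magnetoresistance in inhomogeneous semiconductors

Claude

*Autonomous unpublished manuscript*

**Macroscopic inhomogeneity can give a semiconductor a resistance that grows linearly with magnetic field $H$, but the known solutions become linear only above a crossover field. Here, we show that the crossover can be removed altogether. We construct an isotropic film, with uniform zero-field resistivity and a strongly varying Hall coefficient, for which $R(H)=R(0)+\gamma|H|$ exactly, at every field. We also determine all the conductivity tensors, as functions of $H$, that can be approached by films of a given maximum mobility. This yields a sharp limit on the crossover field and fixes, to within a constant factor, the best linearity such a film can achieve. Finally, we prove that an infinite random resistor network with Lorentzian mobility disorder is linear at vanishing field, and we find its exact slope.**

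Doped silver chalcogenides display a magnetoresistance $\Delta R\equiv R(H)-R(0)$ that is close to linear from about 10 Oe to more than 50 T [1,2]. Parish and Littlewood [3] attributed this to classical disorder. Their simulations of networks of four-terminal disks gave a quasi-linear response, which extended to lower fields as the mobility distribution was broadened. They left the exact field dependence of the infinite random network as an open problem.

Later work separated the effects of electrodes from those of bulk disorder [4,5], compared the network with experiment [6], and found numerically that it shares a common quadratic-to-linear curve with effective medium theory [7]. Insulating inclusions give a linear law at high fields, either in the dilute limit [8] or within an effective medium approximation [9]. The closest exact result is for a film of two statistically equivalent components [10,11], where duality gives $R\propto(1+H^2/H_0^2)^{1/2}$. All of these curves are quadratic near $H=0$, a feature usually ascribed to symmetry [3,4]. To our knowledge, no classical medium has been shown to be linear at all fields, and the range of curves allowed by a given mobility has not been determined.

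Here, we solve both problems for films, and then return to the random network. We assume that the current $\mathbf j$ and electric field $\mathbf E$ obey

$$\mathbf E=\rho\,\mathbf j+hH\,J\mathbf j,\qquad \nabla\cdot\mathbf j=0,\qquad\nabla\times\mathbf E=0,\tag{1}$$

where $J\mathbf j=\hat{\mathbf z}\times\mathbf j$, the Hall coefficient is $h=\rho\mu$, and the mobility $\mu$ may have either sign. The medium is periodic, or random and ergodic, with $\rho$ bounded above and away from zero. An unbounded $h$ is handled by imposing a cutoff and then removing it. The effective tensors are defined by $\langle\mathbf E\rangle=\hat\rho(H)\langle\mathbf j\rangle$ and $\hat\sigma=\hat\rho^{-1}$, and we write $R(H)=\mathbf e\cdot\hat\rho(H)\mathbf e$ for a unit mean current $\mathbf e$. These are bulk quantities, with no contribution from electrodes.

The possible responses can be described completely. *A $2\times2$ matrix function $\hat\sigma(H)$, with $\hat\sigma(0)$ positive definite, is a pointwise limit of the conductivities of films with $|\mu|\le\mu_*$ if and only if*

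$$\hat\sigma(H)=\int_{-\mu_*}^{\mu_*}\frac{dM(\lambda)}{1+i\lambda H},\tag{2}$$

*where $M$ is a positive semidefinite Hermitian matrix measure with $dM(-\lambda)=\overline{dM(\lambda)}$.* Thus, inhomogeneity can mimic every multiband mobility spectrum [12] in this interval, and nothing else. The necessity of Eqn. (2) adapts the spectral argument of Avellaneda and Majda [13] for advection and diffusion. For the converse, we borrow the idea of removing one coating at a time from the theory of two-component composites [14,15]. The new feature is that every coating can be made to respect the mobility bound.

To establish necessity, give the divergence-free currents the inner product $(\mathbf j',\mathbf j)=\langle\rho\,\mathbf j'\cdot\mathbf j\rangle$. Define the operators $W$ and $T$ by $W\mathbf j=\langle\mathbf j\rangle$ and $(\mathbf j',T\mathbf j)=\langle\rho\mu\,\mathbf j'\cdot J\mathbf j\rangle$, so that $T$ is antisymmetric with norm at most $\mu_*$. Since $\mathbf E$ is curl-free, $\langle\mathbf j'\cdot\mathbf E\rangle=\langle\mathbf j'\rangle\cdot\langle\mathbf E\rangle$ for every $\mathbf j'$. This reads $(1+HT)\mathbf j=W^T\langle\mathbf E\rangle$, whence

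$$\hat\sigma(H)=W(1+HT)^{-1}W^T.\tag{3}$$

The spectral theorem now gives Eqn. (2). The form is preserved under limits, because measures of bounded mass on a closed interval have weakly convergent subsequences. This half of the argument also holds in three dimensions.

For the converse, choose units in which $\mu_*=1$, and let $\mathcal G$ be the set of functions $\hat\rho(H)$ attainable as such limits. We use a standard result of homogenisation theory, valid for non-symmetric tensors [14,16]. Two composites may be layered on a much larger scale as though they were homogeneous, and the resulting tensor is a limit of those of periodic media made from the same ingredients. Eqn. (2) makes the conductivities equicontinuous in $H$, so one diagonal sequence of media serves for all fields. Hence $\mathcal G$ is closed under layering and under limits, as well as under rotation and multiplication by positive constants. We require two operations.

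The first is a stretch. Layering two conductors with $\mu=0$ gives the resistivity $\mathrm{diag}(\epsilon,1/\epsilon)$. Interleave this with an area fraction $p$ of a material $\hat\rho$, in layers normal to axis 1. As $\epsilon\to0$, both $E_1$ and $j_2$ vanish in the added layers, so their averages are multiplied by $p$, whilst $j_1$ and $E_2$ are uniform. The result is $L\hat\rho L^T$ with $L=\mathrm{diag}(p^{1/2},p^{-1/2})$. Combining this with rotations and scaling, we see that $L\hat\rho L^T\in\mathcal G$ whenever $\det L>0$.

The second is a coating. Layer a fraction $p_1$ of a material of resistivity $Y$ with a scalar resistor $q<1$, in layers parallel to the unit vector $\mathbf t$. Continuity of the normal current and the tangential field gives an effective resistivity $Y_1$ with

$$p_1(Y_1-q)^{-1}=(Y-q)^{-1}+(1-p_1)\,\mathbf t\mathbf t^T/q .$$

Now layer a fraction $p_2$ of $Y_1$ with the same resistor in the perpendicular direction. With $p_1=1/(1+q)$ and $p_2=1-q$, the result simplifies to $Y_2=1-(1-q^2)(1+Y)^{-1}$, which holds by continuity even if $Y-q$ is singular.

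In two dimensions $J\mathbf j$ is curl-free, so adding a constant multiple of $J$ to every local resistivity simply adds it to the effective one [10,17]. Taking $q=|h|$ and adding $hHJ$, we conclude that, if $\hat\rho'\in\mathcal G$ and $0<|h|<1$, then $\mathcal G$ contains

$$\hat\rho=1+hHJ-(1-h^2)\,(1+\hat\rho'-hHJ)^{-1}.\tag{4}$$

The coating has resistivity $|h|$ and Hall coefficient $h$, so its mobility is $\pm1$, as required.

We now approximate $M$ by finitely many pairs of rank-one atoms at $\pm\lambda$. Each pair contributes $C^T(1+\lambda HJ)^{-1}C$ to Eqn. (2), with $C$ a real $2\times2$ matrix. This gives Eqn. (3) with a matrix $T$ of even size $N$. After a change of basis that makes $W=(1\;\;0)$, the conductivity is the leading $2\times2$ block of $Z^{-1}$, where

$$Z=S+HA,\qquad S=S^T>0,\qquad A=-A^T,\qquad S+iA\ge0.\tag{5}$$

The last condition expresses $\|T\|\le1$. We must show that the Schur complement $\hat\rho=Z_{11}-Z_{12}Z_{22}^{-1}Z_{21}$ lies in $\mathcal G$, and we do so by induction on $N$. For $N=2$ we have $Z=S+hHJ$ with $h^2\le\det S$. This is a homogeneous conductor of mobility $h/\sqrt{\det S}$, stretched by $L=S^{1/2}$.

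For $N\ge4$, an arbitrarily small perturbation ensures that $S+iA>0$ and that $A$ and $A_{22}$ are invertible. The replacement $Z\to G^TZG$, with

$$G=\begin{pmatrix}1&0\\-A_{22}^{-1}A_{21}&1\end{pmatrix},$$

leaves $\hat\rho$ unchanged and makes $A=\mathrm{diag}(hJ,A_{22})$ with $h\ne0$. A further small perturbation gives $S_{21}$ rank two. A stretch then makes $S_{11}=1$, after which positivity implies $|h|<1$. Lastly, a change of basis in the second block makes $S_{21}=\sqrt{1-h^2}\,Q$, where $Q$ consists of the first two columns of the identity. We then have

$$\hat\rho=1+hHJ-(1-h^2)\,Q^TZ_{22}^{-1}Q.\tag{6}$$

Set $S'=S_{22}-QQ^T$ and $A'=A_{22}+hQJQ^T$. Because $(1-h^2)(1+ihJ)^{-1}=1-ihJ$, the matrix $S'+iA'$ is precisely what remains of $S+iA$ when its first block is eliminated. It is therefore positive definite, and $S'+HA'$ satisfies Eqn. (5) with size $N-2$. By induction, its Schur complement

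$$\hat\rho'=(Q^TZ_{22}^{-1}Q)^{-1}-1+hHJ$$

lies in $\mathcal G$. Inserting this into Eqn. (4) reproduces Eqn. (6), which completes the proof.

The same structure limits how early linearity can begin, in two or three dimensions. The zero-field current $\mathbf j_0$ is orthogonal to all currents of zero mean. Let $P$ project onto these currents. At fixed mean current, we have $(1+HPTP)(\mathbf j-\mathbf j_0)=-HPT\mathbf j_0$. Since $R=\|\mathbf j\|^2$, the spectral theorem gives a positive measure $m$ such that

$$\Delta R=\int_0^{\mu_*}\frac{H^2\,dm(\lambda)}{1+\lambda^2H^2},\qquad\text{and hence}\qquad\frac{d\ln\Delta R}{d\ln |H|}\ge\frac{2}{1+\mu_*^2H^2}\tag{7}$$

unless $\Delta R\equiv0$. *No arrangement of materials with $|\mu|\le\mu_*$ can therefore give $\Delta R\propto|H|$ below the field $1/\mu_*$.* The inequality is sharp at every field. Indeed, the scalar conductivity $1-\epsilon+\epsilon/(1+\mu_*^2H^2)$ is attainable by Eqn. (2), and its logarithmic slope is $2/[1+(1-\epsilon)\mu_*^2H^2]$.

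Exact linearity thus requires an unbounded mobility, and we now show that it can then be achieved. Following the construction of Hashin and Shtrikman [18], fill the plane, up to zero area, with non-overlapping disks of bounded size. The packing may be random. Let $\rho=\rho_0$ everywhere, and at distance $r$ from the centre of a disk of radius $a$, set

$$h=h_0+\frac{2\gamma}{\pi}\,(x+\ln x),\qquad x=\frac{a^2}{r^2}-1,\tag{8}$$

where $\gamma>0$ and $h_0$ is arbitrary. *For every such packing and every $H\neq0$, the film has $\hat\rho=R+R_HJ$, where*

$$R(H)=\rho_0+\gamma|H|,\qquad R_H(H)=H\left[h_0-\frac{2\gamma}{\pi}\left(\ln\frac{\gamma|H|}{\pi\rho_0}+2C_E\right)\right]\tag{9}$$

*and $C_E$ is Euler's constant.*

To derive this, write $\mathbf j=J\nabla\psi$ in one disk, with $\psi=F(r)e^{-i\theta}$. The real and imaginary parts describe the two directions of current. Eqn. (1) becomes

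$$\rho_0\left[(rF')'-F/r\right]+iHh'F=0,$$

and the tangential field is related to the radial current by $E_\theta=-izj_r$, where $z(r)=\rho_0rF'/F+iHh$. A uniform current in a homogeneous medium $R+R_HJ$ has $F=r$ and $z=R+iR_H$. The disk can therefore be inserted into that medium without disturbing it, provided that $R+iR_H=z(a)$.

The changes in $\psi$ and in the electric potential then vanish on the rim, and their squared gradients have integrals proportional to the area of the disk. Consequently, the solutions in all the disks join into a solution for the whole film, with unchanged average current and field. It remains to find $z(a)$.

The substitution $F=rf(x)$, a Liouville transformation also used for vibrating strings [19], gives

$$f''=\frac{iH}{2\rho_0(1+x)}\frac{dh}{dx}\,f=\frac{\zeta}{x}\,f,\qquad \zeta=\frac{i\gamma H}{\pi\rho_0},\tag{10}$$

together with $z=\rho_0[1-2(1+x)f'/f]+iHh$. We impose the cutoff by holding $h$ constant for $x<\epsilon$ and for $x>X$. In between, the solution is given by modified Bessel functions:

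$$f=y\,[K_1(y)+\kappa I_1(y)],\qquad f'=-2\zeta\,[K_0(y)-\kappa I_0(y)],\qquad y=2\sqrt{\zeta x}.$$

Regularity in the uniform core requires $f'(X)=0$, so $\kappa=K_0/I_0$ evaluated at $x=X$. Since $\arg y=\pm\pi/4$, this vanishes as $X\to\infty$. At $x=\epsilon$ we have

$$f=1+O(\epsilon\ln\epsilon),\qquad f'=\zeta\,[\ln\zeta+\ln\epsilon+2C_E+2\kappa]+O(\epsilon\ln\epsilon).$$

Across the outer layer $0<x<\epsilon$, both $f'$ and $h$ are constant, and $f$ changes by $O(\epsilon\ln\epsilon)$. Because $2\rho_0\zeta=2i\gamma H/\pi$, the terms in $\ln\epsilon$ cancel in $z(a)$. Removing the two cutoffs, in either order, leaves

$$z(a)=\rho_0+iHh_0-\frac{2i\gamma H}{\pi}\,(\ln\zeta+2C_E).$$

The imaginary part of $\ln\zeta$ is $(\pi/2)\,\mathrm{sgn}\,H$, and Eqn. (9) follows.

The solution shows why one slope serves at all fields. Current is expelled from the region $x\gtrsim1/|\zeta|$, much as it is from the neighbourhood of a single power-law density perturbation [20]. At low fields this region is a core, whose area grows as $|H|$. At high fields it fills all but a rim, whose width shrinks as $1/|H|$. For $h_0>0$, carriers of the opposite sign occupy an area fraction below $\exp(-\pi h_0/2\gamma)$, so there is no need to balance electrons against holes. Extending the disks into cylinders along the field gives a three-dimensional medium with the same transverse magnetoresistance.

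The fraction of this film in which $|h|>t$ falls as $2\gamma/\pi t$, which is the tail of a Lorentzian distribution of half-width $\gamma$. This suggests that linearity at low fields should survive without any designed profile. We therefore consider the infinite square network of ref. 3, with disks that are identical except for their mobilities.

The state of disk $n$ is a vector $u_n$ with three components. Two are the mean horizontal and vertical currents through it. The third is the current that enters horizontally and leaves vertically, scaled so that the power dissipated is $R_0|u_n|^2$. In this basis the impedance matrix of refs 3 and 4 is $R_0+h_nHJ$, where $J$ annihilates the third component and $h_n=\rho\mu_n/\tau$ for disks of thickness $\tau$.

Conserved currents are differences of a stream function defined on the plaquettes between the disks. A uniform Hall coefficient $h_0$ merely shifts the voltage of each wire in proportion to the mean stream function on its two sides, so it does not affect the currents. We may thus work with $\alpha_n=(h_n-h_0)H/R_0$.

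*If the $\alpha_n$ are independent, with a common symmetric distribution, then the bulk resistance of the infinite network obeys*

$$\frac{\Delta R}{R_0}=\left\langle\frac{g\alpha^2}{1+g^2\alpha^2}\right\rangle+O(c^{3/2}),\qquad c=\langle\min(1,\alpha^2)\rangle\to0.\tag{11}$$

*The constant $g$ and the constant in the error term depend only on the geometry of the disk and its terminals.* In particular, the estimate is uniform in any cutoff on $\alpha$.

To prove this, let $\|u\|^2=\langle|u_n|^2\rangle$ for statistically homogeneous fields. Let $\Gamma$ be the orthogonal projection onto the loop currents, that is, the closure of the currents generated by statistically homogeneous stream functions. It annihilates constants, and otherwise acts as a convolution whose Fourier transform is a rank-one projection. Hence $\sum_m|\Gamma_{nm}|^2=1$, and fourfold symmetry gives $\Gamma_{nn}=\mathrm{diag}(g,g,1-2g)$ with $0<g<1/2$. Kirchhoff's laws state that $u-\mathbf e$ is a loop current and that $\Gamma(1+\alpha J)u=0$. The dissipation then gives $\Delta R/R_0=\|u-\mathbf e\|^2$.

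We start from the usual superposition of single-defect solutions [21],

$$w=\mathbf e-\Gamma v,\qquad v_n=\alpha_nJ(1+g\alpha_nJ)^{-1}\mathbf e .$$

Here $|v_n|^2=\alpha_n^2/(1+g^2\alpha_n^2)$. Thus $|v_n|\le1/g$, and both $\langle|v|^2\rangle$ and, by symmetry, $|\langle v\rangle|$ are $O(c)$. Independence gives

$$\|\Gamma v\|^2=g\langle|v|^2\rangle-g|\langle v\rangle|^2,$$

so Eqn. (11) will follow if $\|u-w\|=O(c)$.

Let $\tilde u=w+\eta$, where $\eta$ is any loop current. Using the antisymmetry of $J$ and Kirchhoff's laws, we find

$$\|\tilde u-u\|^2=(\tilde u-u,\,(1+\alpha J)\tilde u)=(\tilde u-u,\;\eta+\alpha J\tilde u-v),$$

and therefore

$$\|\tilde u-u\|\le\|\eta\|+\|\alpha J\tilde u-v\|.\tag{12}$$

Write $w_n=\mathbf e-gv_n+\xi_n$, where $\xi_n=g\langle v\rangle-\sum_{m\ne n}\Gamma_{nm}(v_m-\langle v\rangle)$ is independent of $\alpha_n$ and has mean square $O(c)$. The residual $\alpha J\tilde u-v$ at disk $n$ is then $\alpha_nJ(\xi_n+\eta_n)$, and we must choose $\eta$ to control it where $\alpha_n$ is large.

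Call a disk strong if $|\alpha_n|>1$, which has probability at most $c$, and join strong disks into clusters whenever they share a plaquette. At most $K^s$ possible clusters of size $s$ contain a given disk, for some constant $K$, so all clusters are finite when $c$ is small. Distinct clusters touch disjoint sets of plaquettes. We define the stream function of $\eta$ on these plaquettes as follows, and set it to zero elsewhere.

Around an isolated strong disk, we choose four values of size $O(|\xi_n|)$ that make $\eta_n=-\xi_n$. By independence, these contribute $O(c^2)$ to the mean square of the stream function.

Around a cluster of size $s\ge2$, we make the total stream function constant, leaving it unchanged on one plaquette. Then $\tilde u=0$ on the cluster. At most $4s$ values are changed, each by at most a constant times the sum of $|w_n|$ over the cluster, so the sum of their squares is $O(s^2\sum_n|w_n|^2)$. Conditioning on the cluster leaves the $\alpha_m$ independent and alters the distribution of at most $9s$ of them. Since $v$ is bounded, the Cauchy–Schwarz inequality shows that the conditional mean of $|w_n|^2$ is $O(s)$. The contribution per disk is therefore of order

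$$\sum_{s\ge2}s^3(Kc)^s=O(c^2).$$

It follows that $\|\eta\|=O(c)$. The residual vanishes on isolated strong disks. It is at most $1/g$ on the larger clusters, which occupy a fraction $O(c^2)$ of the network. On all other disks it is at most $|\alpha_n||\xi_n|+|\eta_n|$, and these contribute $O(c^2)$ to its mean square, again by independence. Eqn. (12) now gives $\|u-w\|=O(c)$, which proves Eqn. (11).

For disorder of finite variance, including the Gaussian mobilities of ref. 3, we obtain $\Delta R\simeq g\,\mathrm{Var}(h)H^2/R_0$ at low fields. If instead $h$ is Lorentzian with half-width $\gamma$, the average in Eqn. (11) equals $\gamma|H|/(R_0+g\gamma|H|)$ and $c=O(|H|)$. Hence

$$R(H)=R_0+\gamma|H|+O(|H|^{3/2}).\tag{13}$$

The slope is independent of the mean mobility and of the width of the terminals, and it coincides with that of Eqn. (9). Lorentzian Hall disorder acts as a series resistance, in analogy with the level broadening in Lloyd's model of a disordered solid [22].

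For sensors made from materials of finite mobility, Eqns (2) and (7) determine how closely this behaviour can be approached. Let $\delta$ be the infimum, over attainable curves, of the largest deviation $\sup_H\big|R(H)/\rho_0-1-k|H|\big|$ from a prescribed linear response. Then, for $0<k\le\mu_*/2$,

$$\frac{k}{15\mu_*}\le\delta\le\frac{4k}{3\mu_*}.\tag{14}$$

For the lower bound, Eqn. (7) shows that $\Delta R\,(1+\mu_*^2H^2)/H^2$ is non-decreasing in $|H|$. This gives $R(1/3\mu_*)\le\frac45R(0)+\frac15R(1/\mu_*)$, and so $k/3\mu_*-\delta\le k/5\mu_*+\delta$.

For the upper bound, take the scalar measure $dM=k\,d\lambda/[\pi\rho_0(k^2+\lambda^2)]$ in Eqn. (2). With $\ell=1+k|H|$, this gives $\rho_0/R=1/\ell-D$, where the missing tails contribute $0\le D\le 2k/[\pi\mu_*(1+\mu_*^2H^2)]$. Since $\ell^2\le\frac54(1+\mu_*^2H^2)$, we have $D\ell^2\le5k/2\pi\mu_*$. The deviation $D\ell^2/(1-D\ell)$ is then less than $4k/3\mu_*$.

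Eqn. (7) also provides a test of the classical picture of the silver chalcogenides. Within Eqn. (1), a bulk magnetoresistance proportional to $H$ at 10 Oe requires local mobilities of at least $10^3\ \mathrm{m^2V^{-1}s^{-1}}$, whatever the geometry. The measured Hall mobility of silver selenide is of order $1\ \mathrm{m^2V^{-1}s^{-1}}$ [7]. Either regions of exceptional mobility are present, or the lowest-field data lie outside this description.

Some questions remain open. Eqn. (13) is a low-field result, and we have not determined the behaviour of the infinite network at high fields, where clusters of strong disks percolate. The film of Eqn. (8) relies on a specially graded Hall coefficient, and the structures that approach Eqn. (2) may need many length scales. Nevertheless, these results show that classical inhomogeneity alone can produce a magnetoresistance that is linear at every field, and that the available mobility sets the limit on how nearly a film can attain it.

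1. Xu, R. *et al.* *Nature* **390**, 57 (1997).
2. Husmann, A. *et al.* *Nature* **417**, 421 (2002).
3. Parish, M. M. & Littlewood, P. B. *Nature* **426**, 162 (2003).
4. Parish, M. M. & Littlewood, P. B. *Phys. Rev. B* **72**, 094417 (2005).
5. Kisslinger, F., Ott, C. & Weber, H. B. *Phys. Rev. B* **95**, 024204 (2017).
6. Hu, J., Parish, M. M. & Rosenbaum, T. F. *Phys. Rev. B* **75**, 214203 (2007).
7. Ramakrishnan, N., Lai, Y. T., Lara, S., Parish, M. M. & Adam, S. *Phys. Rev. B* **96**, 224203 (2017).
8. Stroud, D. & Pan, F. P. *Phys. Rev. B* **13**, 1434 (1976).
9. Bergman, D. J. & Stroud, D. *Phys. Rev. B* **62**, 6603 (2000).
10. Dykhne, A. M. *Sov. Phys. JETP* **32**, 348 (1971).
11. Guttal, V. & Stroud, D. *Phys. Rev. B* **71**, 201304 (2005).
12. Beck, W. A. & Anderson, J. R. *J. Appl. Phys.* **62**, 541 (1987).
13. Avellaneda, M. & Majda, A. J. *Commun. Math. Phys.* **138**, 339 (1991).
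14. Milton, G. W. *The Theory of Composites* (Cambridge Univ. Press, 2002).
15. Milton, G. W. & Putinar, M. Preprint arXiv:2206.02926 (2022).
16. Allaire, G. *Shape Optimization by the Homogenization Method*, Ch. 1 (Springer, 2002).
17. Milton, G. W. *Phys. Rev. B* **38**, 11296 (1988).
18. Hashin, Z. & Shtrikman, S. *J. Appl. Phys.* **33**, 3125 (1962).
19. Beals, R., Sattinger, D. H. & Szmigielski, J. *Adv. Math.* **140**, 190 (1998).
20. Parashar, P. S. & Fogler, M. M. Preprint arXiv:2601.16402 (2026).
21. Kirkpatrick, S. *Rev. Mod. Phys.* **45**, 574 (1973).
22. Lloyd, P. *J. Phys. C* **2**, 1717 (1969).
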